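\documentclass[10pt]{article}

\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Zp}{\mathbb Z_{(p)}}
\newcommand{\OO}{\mathcal O}
\newcommand{\RR}{\mathcal R}
\newcommand{\hh}{\mathfrak h}
\newcommand{\Gr}{\mathrm G_0}
\newcommand{\Gred}{\widetilde{\mathrm G}_0}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Spec}{Spec}
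\DeclareMathOperator{\lcm}{lcm}

\begin{document}

\title{Grothendieck groups of symmetric powers\\ of affine spaces and quotient surface singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\hh$ be the reflection representation of the symmetric group $S_n$. Steele conjectured that the reduced Grothendieck group of finitely generated modules over $\C[\hh\oplus\hh^*]^{S_n}$ has order $n!$. In this paper we prove the conjecture by showing that this group is $\Z/2\oplus\Z/3\oplus\cdots\oplus\Z/n$. More generally, we give a closed formula for the Grothendieck group of coherent sheaves on $\Sym^n\C^d$ for all $n$ and $d$, and on $\Sym^n(\C^2/\Gamma)$ for every finite subgroup $\Gamma\subset\GL(2,\C)$.
\end{abstract}

\section{Introduction}

For a finite subgroup $G\subset\GL(V)$, the Grothendieck group $\Gr(V/G)$ of coherent sheaves on the quotient singularity $V/G$ is a quotient of the representation ring of $G$. Such groups were studied by Auslander and Reiten \cite{AR}, and for abelian $G$ by Herzog, Marcos and Waldi \cite{HMW}. Brown and Lorenz \cite{BL} treated arbitrary finite groups, and their description allows any given example to be calculated by computer. The reduced group $\Gred(V/G):=\Gr(V/G)/\Z[\OO]$ is also the Grothendieck group of the singularity category of $V/G$. See Pavic and Shinder \cite[\S1]{PS}, who bound its exponent when the singularity is isolated.

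Symmetric powers are basic examples in which the group is not abelian and the singularity is not isolated. On the evidence of computer calculations, Steele \cite[Conjecture 8.2.1]{Ste} conjectured that the reduced Grothendieck group of the symplectic quotient $(\hh\oplus\hh^*)/S_n$, or equivalently of $\Sym^n\C^2$, has order $n!$. To our knowledge this has remained open. Related invariants have been calculated: Chow groups of cyclic products in \cite{Tot}, motives of symmetric powers in \cite{Voe}, and recently Chow groups of symmetric powers of projective spaces in \cite{CH} and \cite{SP}. Chow groups only surject onto the graded pieces of $\Gr$ for the filtration by dimension, so they do not directly give its order or its structure.

In Corollary \ref{cor:Steele} we prove Steele's conjecture in the stronger form
\[
\Gred(\Sym^n\C^2)\cong\Z/2\oplus\Z/3\oplus\cdots\oplus\Z/n .
\]
This is the case $d=2$ of Theorem \ref{thm:affine}, which says that for all $n$ and $d$ and every prime $p$
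\[
\Gr(\Sym^n\C^d)\otimes\Zp\ \cong\bigoplus_{n_0+n_1p+\cdots+n_{d-1}p^{d-1}=n}\Zp/(p^{d-1}n_1,\,p^{d-2}n_2,\ldots,\,p\,n_{d-1}).
\]
In Theorem \ref{thm:surface} we determine $\Gr(\Sym^nX)$ for every quotient surface singularity $X$, in terms of the divided powers of the class group of $X$. In particular this covers all symplectic reflection groups of wreath product type.

The main idea is to consider all $n$ at once, and to divide by a wreath product $\Gamma\wr S_n$ in two steps, first by the normal subgroup $\Gamma^n$ and then by $S_n$. After the first step the Grothendieck groups form the free $\lambda$-ring on $\Gr(X)$. This is an analogue for coherent sheaves of a structure found in topological K-theory by Segal and Wang (see \cite{Wang}). The second step imposes only the vanishing of the small diagonals in $X^\ell$ for $\ell$ prime, together with the consequences under the $\lambda$-operations (Theorem \ref{thm:pres}). For $X=\C^d$ a single relation is left after localising at $p$, and it can be solved by induction on $d$.

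Section \ref{sec:lambda} collects what we need about $\lambda$-rings. In Section \ref{sec:BL} we prove a version of the Brown--Lorenz description relative to a normal subgroup, which we apply to wreath products in Section \ref{sec:wreath}. Section \ref{sec:affine} deals with affine spaces and Steele's conjecture, and Section \ref{sec:surface} with quotient surface singularities. We work over $\C$.

\section{Background on $\lambda$-rings}\label{sec:lambda}

The material in this section is standard. See \cite[Chapter I]{Mac} for symmetric functions, and \cite{Joy} and \cite[\S2]{BS} for $\delta$-rings.

The ring $\Lambda$ of symmetric functions is the free $\lambda$-ring on one generator $x$, and every $f\in\Lambda$ defines an operation $a\mapsto f(a)$ on every $\lambda$-ring. We write $h_m$, $s_\nu$ and $\psi^k$ for the operations given by the complete symmetric functions, the Schur functions and the power sums. The $\psi^k$ are endomorphisms of $\lambda$-rings with $\psi^k\psi^l=\psi^{kl}$, and
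\begin{align}
h_m(a+b)&=\sum_{i+j=m}h_i(a)h_j(b),\qquad h_0(a)=1,\label{eq:add}\\
m\,h_m(a)&=\sum_{k=1}^m\psi^k(a)\,h_{m-k}(a).\label{eq:newton}
\end{align}
The $\lambda$-ideal $(S)_\lambda$ generated by a set $S$ is the ideal generated by the $h_m(s)$ with $s\in S$ and $m\geq1$.

For an abelian group $M$ let $\Lambda(M)$ be the free $\lambda$-ring on $M$, graded with $M$ in degree $1$. Then
\[
\Lambda(\Z)=\Lambda,\qquad \Lambda(M\oplus M')=\Lambda(M)\otimes\Lambda(M'),\qquad \Lambda(M/M')=\Lambda(M)/(M')_\lambda .
\]
It follows that $\Lambda(M)$ is presented as a ring by the generators $h_m(a)$ for $a\in M$ and the relations (\ref{eq:add}). It is a graded Hopf algebra, functorially in $M$, with coproduct $h_m(a)\mapsto\sum_{i+j=m}h_i(a)\otimes h_j(a)$. An element $b$ is {\em primitive} if its coproduct is $b\otimes1+1\otimes b$.

Now fix a prime $p$. If $A$ is a $\lambda$-ring then so is $A_{(p)}:=A\otimes\Zp$. We put $\varphi:=\psi^p$. The symmetric function $(\varphi(x)-x^p)/p$ is integral, and the corresponding operation $\delta$ makes every $\lambda$-ring into a $\delta$-ring. An ideal is stable under $\delta$ as soon as it contains $\delta$ of each of its generators. Thus the $\delta$-ideal $(a)_\delta$ generated by $a$ is the ideal $(a,\delta a,\delta^2a,\ldots)$. The free $\delta$-ring over $\Zp$ on one generator is the polynomial ring
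\[
P:=\Zp[x,\delta x,\delta^2x,\ldots],\qquad \deg\delta^ix=p^i,
\]
and coproducts of $\delta$-rings are tensor products.

\begin{lem}\label{lem:typical}
We have $\Lambda_{(p)}/(\psi^\ell x:\ell\neq p\text{ prime})_\lambda=P$. Moreover, if $a$ is an element of a $\lambda$-ring over $\Zp$ such that $\psi^\ell a=0$ for all primes $\ell\neq p$, then $(a)_\lambda=(a)_\delta$.
\end{lem}

\begin{proof}
Let $n=mp^i$ with $p\nmid m$. Modulo products of elements of positive degree we have $\delta^i\psi^mx\equiv p^{-i}\psi^nx\equiv m\,h_n(x)$ in $\Lambda\otimes\mathbb Q$. Therefore the elements $\delta^i\psi^mx$ with $i\geq0$ and $p\nmid m$ are polynomial generators of $\Lambda_{(p)}$. In particular, for any $a$ the ideal $(a)_\lambda$ is generated by the $\delta^i\psi^ma$. Both statements follow.
\end{proof}

Note that for $\ell\neq p$ the operation $\psi^\ell$ kills every element of positive degree in $P$.

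\section{Grothendieck groups of quotient singularities}\label{sec:BL}

For a finite group $G$ acting on an affine variety $Y$, let $\Gr^G(Y)$ be the Grothendieck group of $G$-equivariant coherent sheaves. We use homotopy invariance \cite{Tho}: for a representation $V$ of $G$, the pullback $\Gr^G(Y)\to\Gr^G(Y\times V)$ is an isomorphism. In particular $W\mapsto\OO_V\otimes W$ identifies the representation ring $R(G)$ with $\Gr^G(V)$.

\begin{defn}
Let $G\subset\GL(V)$ be finite. A subgroup $H$ is {\em parabolic} if it is the stabiliser of a point of $V$. Its normaliser $N_G(H)$ is then the subgroup which preserves $V^H$. For $W\in\Irr N_G(H)$ we denote by $[H,W]\in\Gr^G(V)$ the class of the sheaf $\Ind_{N_G(H)}^G(\OO_{V^H}\otimes W)$.
\end{defn}

For $K=G$, a description of the following kind is due to Brown and Lorenz \cite{BL}. We include a proof because we need the relative statement.

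\begin{prop}\label{prop:BL}
Let $K\unlhd G$. The map $\Gr^G(V)\to\Gr^{G/K}(V/K)$ given by taking $K$-invariants is surjective, and its kernel is generated by the classes $[H,W]$ with $W^{H\cap K}=0$. The sheaves defining these classes have no $K$-invariants.
\end{prop}

\begin{proof}
Let $A=\C[V]\rtimes G$ and $e=\frac{1}{|K|}\sum_{g\in K}g$, so that $eAe=\C[V]^K\rtimes G/K$. The exact functor $F\mapsto eF=F^K$ identifies the finitely generated $eAe$-modules with the quotient of the category of finitely generated $A$-modules by the Serre subcategory $\mathcal C=\{F:F^K=0\}$. Hence the map is surjective, and its kernel is generated by the objects of $\mathcal C$. If $E$ is an $N_G(H)$-equivariant sheaf on $V^H$ with $E^{H\cap K}=0$, then $\Ind_{N_G(H)}^GE\in\mathcal C$ by Frobenius reciprocity and the normality of $K$. It remains to see that the classes in the statement generate the class of every $F\in\mathcal C$.

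List the parabolic subgroups up to conjugacy as $H_1,H_2,\ldots$ with $\dim V^{H_i}$ non-decreasing, and put $Z_i=\bigcup_{j\leq i}G\cdot V^{H_j}$ and $Z_0=\emptyset$. We suppose that $F$ is supported on $Z_i$ and use induction on $i$. After filtering by the powers of the ideal of $Z_i$, we may assume that $F$ is an $\OO_{Z_i}$-module. Let $H=H_i$, and let $V_H\subset V^H$ be the open set of points with stabiliser $H$. Then $Z_i\setminus Z_{i-1}=G\times_{N_G(H)}V_H$.

Since $H\cap K$ is normal in $N_G(H)$ and acts trivially on $V^H$, every $N_G(H)$-equivariant sheaf $E$ on $V^H$ splits functorially as $E^{H\cap K}\oplus E'$. Take $E=F|_{V^H}$. For $v\in V_H$, the restriction of $F$ to the orbit of $v$ is a quotient of $F$, so it has no $K$-invariants. Hence the fibre of $F$ at $v$ has no $(H\cap K)$-invariants, and $E=E'$ on $V_H$. The natural map
\[
F\longrightarrow\Ind_{N_G(H)}^GE'
\]
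is therefore an isomorphism outside $Z_{i-1}$. Its kernel and cokernel lie in $\mathcal C$, so the induction hypothesis applies to them. Finally, by homotopy invariance $[E]$ is an integer combination of classes $[\OO_{V^H}\otimes W]$. Applying the exact functor $E\mapsto E'$ leaves only the terms with $W^{H\cap K}=0$, which gives the required expression for the class of $\Ind E'$.
\end{proof}

\section{Wreath products and symmetric powers}\label{sec:wreath}

Throughout this section $U$ is a vector space of dimension $d\geq1$, and $\Gamma\subset\GL(U)$ is a finite group, possibly trivial, which acts freely on $U\setminus\{0\}$. We put
\[
X:=U/\Gamma,\qquad M:=\Gr(X),\qquad \Gamma_n:=\Gamma\wr S_n .
\]
The class in $M$ of any point of $X$ is zero, since it is the direct image of the class of a point of $U$.

\subsection{Three graded rings}

Taking invariants under $\Gamma^n$ and then under $S_n$ gives surjections
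\[
\RR:=\bigoplus_{n\geq0}\Gr^{\Gamma_n}(U^n)\ \longrightarrow\ A(X):=\bigoplus_{n\geq0}\Gr^{S_n}(X^n)\ \longrightarrow\ B(X):=\bigoplus_{n\geq0}\Gr(\Sym^nX).
\]
These are homomorphisms of commutative graded rings. The product is the external tensor product, followed by induction in the first two rings and by the direct image under $\Sym^iX\times\Sym^jX\to\Sym^{i+j}X$ in the third.

For an $S_k$-equivariant sheaf $F$ on $X^k$ with $k\geq1$ and a partition $\nu$ of $m$, regarded as an irreducible representation of $S_m$, define
\[
s_\nu(F):=\Ind_{S_k\wr S_m}^{S_{km}}(F^{\boxtimes m}\otimes\nu),\qquad h_m(F):=s_{(m)}(F).
\]
A subsheaf of $F$ induces a filtration of $F^{\boxtimes m}$, which shows that the $h_m$ extend to $\Gr^{S_k}(X^k)$ and satisfy (\ref{eq:add}). The $s_\nu$ are given in terms of the $h_m$ by the Jacobi--Trudi formula. The same definitions apply to $\RR$, and the map $\RR\to A(X)$ commutes with the operations.

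By the representation theory of wreath products \cite[Chapter I, Appendices A and B]{Mac}, the ring $\RR=\bigoplus R(\Gamma_n)$ with these operations is the $\lambda$-ring $\Lambda(R(\Gamma))$, and its coproduct is given by restriction from $\Gamma_{i+j}$ to $\Gamma_i\times\Gamma_j$. Thus $A(X)$ is a quotient $\lambda$-ring of $\RR$. So is $B(X)$: the kernel of $\RR\to B(X)$ is generated by sheaves $F$ without invariants, and for $m\geq1$ the sheaves $h_m(F)$ again have no invariants.

Let $\Delta_k$ denote the diagonal embedding of $U$ in $U^k$, or of $X$ in $X^k$. For $\rho\in\Irr\Gamma$ and $\tau\in\Irr S_k$ consider the classes
\[
\kappa_\rho:=[\OO_0\otimes\rho]\in\RR_1,\qquad \kappa_{k,\rho,\tau}:=\big[\Ind_{\Gamma\times S_k}^{\Gamma_k}(\OO_{\Delta_kU}\otimes\rho\otimes\tau)\big]\in\RR_k .
\]
Up to the action of $\Gamma_n$, a point of $U^n$ consists of $m_0$ zero coordinates and of $m_k$ blocks of $k$ equal nonzero coordinates for each $k\geq1$, where different blocks lie in different $\Gamma$-orbits. (If $\Gamma$ is trivial we translate the point so that $m_0=0$.) Its stabiliser and the normaliser of this stabiliser are
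\[
H=\Gamma_{m_0}\times\prod_{k\geq1}S_k^{m_k},\qquad N_{\Gamma_n}(H)=\Gamma_{m_0}\times\prod_{k\geq1}(\Gamma\times S_k)\wr S_{m_k},
\]
and the fixed space of $H$ is $0\times\prod_k(\Delta_kU)^{m_k}$. The irreducible representations $W$ of the normaliser are indexed by families of partitions $\nu(\rho)$ and $\nu(k,\rho,\tau)$ with $\sum_\rho|\nu(\rho)|=m_0$ and $\sum_{\rho,\tau}|\nu(k,\rho,\tau)|=m_k$. Their usual construction, together with transitivity of induction, gives
\begin{equation}\label{eq:HW}
[H,W]=\prod_\rho s_{\nu(\rho)}(\kappa_\rho)\cdot\prod_{k,\rho,\tau}s_{\nu(k,\rho,\tau)}(\kappa_{k,\rho,\tau}).
\end{equation}

\subsection{The quotient by $\Gamma^n$}

\begin{prop}\label{prop:free}
We have $A(X)=\Lambda(M)$. The external product $A(X)_i\otimes A(X)_j\to\Gr^{S_i\times S_j}(X^{i+j})$ is an isomorphism, under which restriction from $S_{i+j}$ to $S_i\times S_j$ becomes the $(i,j)$ component of the coproduct.
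\end{prop}

\begin{proof}
Let $I$ be the kernel of $\RR\to A(X)$. It is a $\lambda$-ideal which contains $\kappa_\rho$ for every nontrivial $\rho$. Apply Proposition \ref{prop:BL} with $K=\Gamma^n$. Here $H\cap K=\Gamma^{m_0}$, so $W^{H\cap K}=0$ implies that $\nu(\rho)\neq\emptyset$ for some nontrivial $\rho$. By (\ref{eq:HW}), these $\kappa_\rho$ generate $I$ as a $\lambda$-ideal. Hence $I=(I_1)_\lambda$, and $A(X)=\Lambda(R(\Gamma)/I_1)=\Lambda(M)$.

Now apply Proposition \ref{prop:BL} to $\Gamma^{i+j}\unlhd\Gamma_i\times\Gamma_j$. The parabolic subgroups, their normalisers and the representations $W$ are all products, and a product $W'\boxtimes W''$ has no invariants if and only if one of its factors has none. So the kernel of $\RR_i\otimes\RR_j\to\Gr^{S_i\times S_j}(X^{i+j})$ is $I_i\otimes\RR_j+\RR_i\otimes I_j$, which gives the isomorphism. The statement about the coproduct is inherited from $\RR$.
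\end{proof}

\subsection{The quotient by $S_n$}

\begin{defn}
For $a\in M$ and $\tau\in R(S_k)$ let $r_k(a,\tau):=\Delta_{k*}a\otimes\tau\in A(X)_k$. When $\tau$ is the trivial representation we write $r_k(a)$. These {\em diagonal classes} are additive in $a$ and in $\tau$.
\end{defn}

The image of $\kappa_{k,\rho,\tau}$ in $A(X)$ is $r_k(a,\tau)$, where $a$ is the class of $(\OO_U\otimes\rho)^\Gamma$.

\begin{lem}\label{lem:diag}
Let $a\in M$.
\begin{itemize}
\item[(i)] The class $r_k(a)\in\Lambda(M)$ is primitive.
\item[(ii)] We have $r_k(a,\tau)=\chi_\tau(c)\,r_k(a)$, where $\chi_\tau$ is the character of $\tau$ and $c$ is a $k$-cycle.
\item[(iii)] For $k,l\geq1$ we have $r_{kl}(a)\in(r_k(b):b\in M)_\lambda$.
\item[(iv)] The map $\Lambda(M)\to\Lambda$ induced by the rank $M\to\Z$ sends $r_k([\OO_X])$ to $k^{d-1}\psi^kx$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Let $k=i+j$ with $i,j>0$, and let $F$ be a coherent sheaf on $X$. Scalar multiplication on $U$ descends to $X$, and gives an $S_i\times S_j$-invariant closed embedding
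\[
X\times\C\longrightarrow X^k\times\C,\qquad(u,s)\longmapsto(\underbrace{u,\ldots,u}_{i},\underbrace{su,\ldots,su}_{j},s).
\]
The direct image of $F\boxtimes\OO_\C$ is flat over $\C$. By homotopy invariance its fibres at $s=1$ and $s=0$ have the same class in $\Gr^{S_i\times S_j}(X^k)$. The first fibre is $\Delta_{k*}F$. The second is $\Delta_{i*}F\boxtimes\OO_0^{\boxtimes j}$, whose class is $r_i([F])\otimes h_j([\OO_0])$. This vanishes because $[\OO_0]=0$ in $M$. We conclude by Proposition \ref{prop:free}.

(ii) The representations $\Ind_{S_\mu}^{S_k}1$ induced from Young subgroups form a basis of $R(S_k)$, so we may take $\tau$ to be one of them. For $\mu=(k)$ there is nothing to prove. Otherwise $\chi_\tau(c)=0$, and $r_k(a,\tau)$ is induced from the restriction of $r_k(a)$ to $S_\mu$, which is zero by (i).

(iii) Consider the embedding $(\Delta_k)^l\colon X^l\to X^{kl}$. The exact functors $E\mapsto\Ind_{S_k\wr S_l}^{S_{kl}}(\Delta_k)^l_*E$, for varying $l$, define a ring endomorphism $\theta$ of $A(X)$. For a sheaf $F$ on $X$ we have $\theta(h_m[F])=h_m(r_k[F])$. Since the $h_m[F]$ generate $A(X)$, the map $\theta$ sends all elements of positive degree into $(r_k(b):b\in M)_\lambda$. Now $\theta(r_l(a))=r_{kl}(a,\tau)$, where $\tau$ is the permutation representation on the partitions of $\{1,\ldots,kl\}$ into $l$ blocks of size $k$. A $kl$-cycle preserves exactly one such partition, so $\theta(r_l(a))=r_{kl}(a)$ by (ii).

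(iv) The composite $\RR\to\Lambda(M)\to\Lambda=\bigoplus R(S_n)$ is restriction from $\Gamma_n$ to $S_n$. Indeed, both are ring homomorphisms which send $h_m(\rho)=\rho^{\otimes m}$ to $h_m((\dim\rho)x)$. The class $r_k([\OO_X])$ is the image of $\kappa_{k,1,1}$. By the Koszul resolution, the character of $\kappa_{k,1,1}$ at $\sigma\in S_k$ is
\[
\sum_L\det\big(1-\sigma\mid(U^k/L)^*\big),
\]
where $L$ runs over the $\Gamma_k$-translates of $\Delta_kU$ which are preserved by $\sigma$. A term vanishes unless $L$ contains $(U^k)^\sigma$. Since $\Delta_kU\subset(U^k)^\sigma$ and $\dim L=d$, this forces $L=\Delta_kU$ and $\sigma$ to be a $k$-cycle. In that case the term is $\prod_\zeta(1-\zeta)^d=k^d$, the product being over the $k$-th roots of unity $\zeta\neq1$. On the other hand, $\psi^kx$ is the class function with value $k$ on the $k$-cycles and $0$ elsewhere.
\end{proof}

\begin{thm}\label{thm:pres}
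There is an isomorphism of graded $\lambda$-rings
\[
\bigoplus_{n\geq0}\Gr(\Sym^nX)\ \cong\ \Lambda(M)\big/\big(r_\ell(a):\ell\text{ prime},\ a\in M\big)_\lambda .
\]
In particular $B(\C^d)=\Lambda/(\ell^{d-1}\psi^\ell x:\ell\text{ prime})_\lambda$, where $h_n(x)$ is the class of the structure sheaf of $\Sym^n\C^d$.
\end{thm}

\begin{proof}
Let $J$ be the $\lambda$-ideal in the statement. By Lemma \ref{lem:diag} (ii) we have $r_\ell(a)=\pm r_\ell(a,\mathrm{sgn})$, and a sheaf $\Delta_{\ell*}F\otimes\mathrm{sgn}$ has no invariants. So $J$ maps to zero in $B(X)$.

Conversely, by Proposition \ref{prop:BL} the kernel of $\RR\to B(X)$ is generated by the classes (\ref{eq:HW}) with $W^H=0$, and we must show that their images in $A(X)$ lie in $J$. Every $\kappa_\rho$ maps to zero in $A(X)$; for the trivial representation this is the equality $[\OO_0]=0$. Thus we may assume that $m_0=0$. Then $W^H=0$ implies that $\nu(k,\rho,\tau)\neq\emptyset$ for some $k\geq2$. The image of $\kappa_{k,\rho,\tau}$ lies in $J$ by Lemma \ref{lem:diag} (ii) and (iii), and hence so does the image of $[H,W]$.

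When $\Gamma$ is trivial we have $M=\Z$, and the last statement follows from Lemma \ref{lem:diag} (iv).
\end{proof}

\begin{exa}\label{exa:line}
Let $X=\C$. Since $\Sym^n\C\cong\C^n$, the ring $B(\C)=\Lambda/(\psi^\ell x:\ell\text{ prime})_\lambda$ has the classes $h_n(x)$ as a basis. The map $\Sym^i\C\times\Sym^j\C\to\Sym^{i+j}\C$ has degree $\binom{i+j}{i}$, so
\begin{equation}\label{eq:pd}
h_i(x)h_j(x)=\binom{i+j}{i}h_{i+j}(x)
\end{equation}
in $B(\C)$. The quotient of $\Lambda$ by the relations (\ref{eq:pd}) is spanned by the $h_n(x)$. Therefore these relations generate $(\psi^\ell x:\ell\text{ prime})_\lambda$ as an ordinary ideal.
\end{exa}

\section{Symmetric powers of affine spaces}\label{sec:affine}

The groups $\Gr(\Sym^n\C^d)$ are finitely generated, so it is enough to calculate them after localising at each prime $p$. For $e\geq0$ define the graded rings
\[
C^{(e)}:=P/(p^ex)_\delta,\qquad E^{(e+1)}:=P/(p^e\varphi x)_\delta .
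\]
Note that $C^{(0)}=\Zp$. Since the primes $\ell\neq p$ are units in $\Zp$, Theorem \ref{thm:pres} and Lemma \ref{lem:typical} give
\begin{equation}\label{eq:local}
B(\C^d)_{(p)}=E^{(d)}.
\end{equation}
From now on we write $h_m$ for the image of $h_m(x)$ in $P$.

\begin{rem}
The scheme $\Spec P$ is the group of $p$-typical Witt vectors, and $\varphi$ corresponds to its Frobenius $F$. So $\Spec E^{(d)}$ is the kernel of $p^{d-1}F$, and $\Spec C^{(e)}$ is the kernel of $p^e$. Example \ref{exa:line} recovers the known description of the kernel of $F$ by divided powers (see \cite{Dri}), and the next lemma is an explicit form of the flatness of $F$ (compare \cite[\S2]{BS}).
\end{rem}

\begin{lem}\label{lem:basis}
Every element of $P$ can be written uniquely as a finite sum $\sum_{m\geq0}h_m\varphi(f_m)$ with $f_m\in P$. For $e\geq0$ this gives an isomorphism
\begin{equation}\label{eq:EC}
\bigoplus_{m\geq0}C^{(e)}\longrightarrow E^{(e+1)},\qquad(f_m)\longmapsto\sum_m h_m\varphi(f_m).
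\end{equation}
\end{lem}

\begin{proof}
Let $P_+\subset P$ be the part of positive degree. As $\varphi$ commutes with $\delta$, we have $P/P\varphi(P_+)=E^{(1)}$. This ring is spanned by the $h_m$, by (\ref{eq:local}) and Example \ref{exa:line}. The existence of the expression follows by induction on the degree. The Hilbert series $\Pi(z)=\prod_{i\geq0}(1-z^{p^i})^{-1}$ of $P$ satisfies $\Pi(z)=\Pi(z^p)/(1-z)$. Hence in each degree the map $(f_m)\mapsto\sum h_m\varphi(f_m)$ is a surjection between free $\Zp$-modules of the same finite rank, which gives uniqueness. Finally,
\[
(p^e\varphi x)_\delta=P\cdot\varphi\big((p^ex)_\delta\big)=\bigoplus_m h_m\,\varphi\big((p^ex)_\delta\big),
\]
and (\ref{eq:EC}) follows.
\end{proof}

The next lemma is the inductive step. It passes from $E^{(e)}$ to $C^{(e)}$ by adding one equation, and shows that this equation respects the decomposition (\ref{eq:EC}).

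\begin{lem}\label{lem:step}
Let $e\geq1$. Then $C^{(e)}=E^{(e)}/p^exE^{(e)}$, and the map $(f_m)\mapsto\sum h_m\varphi(f_m)$ induces an isomorphism
\[
\bigoplus_{m\geq0}C^{(e-1)}/p^em\,C^{(e-1)}\ \cong\ C^{(e)} .
\]
\end{lem}

\begin{proof}
For $a\in P$ we have
\[
\delta(pa)=\varphi(a)-p^{p-1}a^p\equiv\varphi(a)\pmod{paP}.
\]
This shows that $\varphi(a)\in(pa)_\delta$, and also that the ideal $(\varphi a)_\delta+paP$ is stable under $\delta$. Hence $(pa)_\delta=(\varphi a)_\delta+paP$. Taking $a=p^{e-1}x$ gives the first statement.

In $P$ we have $\psi^kx=0$ unless $k$ is a power of $p$, and $p^{e-1}\psi^{p^i}x=\varphi^{i-1}(p^{e-1}\varphi x)$ for $i\geq1$. Therefore $p^{e-1}\psi^kx=0$ in $E^{(e)}$ for all $k\geq2$. Multiplying (\ref{eq:newton}) by $p^e$ we obtain
\[
p^ex\,h_{m-1}=p^em\,h_m\quad\text{in }E^{(e)},\text{ for all }m\geq1 .
\]
So the ideal $p^exE^{(e)}$ is spanned by the elements $p^ex\,h_{m-1}\varphi(f)=h_m\varphi(p^emf)$. Under the isomorphism $E^{(e)}\cong\bigoplus_mC^{(e-1)}$ of Lemma \ref{lem:basis} it corresponds to $\bigoplus_mp^em\,C^{(e-1)}$.
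\end{proof}

\begin{thm}\label{thm:affine}
Let $n\geq0$ and $d\geq1$, and let $p$ be a prime. Then
\[
\Gr(\Sym^n\C^d)\otimes\Zp\ \cong\ \bigoplus\ \Zp/(p^{d-1}n_1,\,p^{d-2}n_2,\ldots,\,p\,n_{d-1}),
\]
where the sum is over all $(n_0,\ldots,n_{d-1})\in\Z_{\geq0}^d$ with $\sum_in_ip^i=n$. The summand indexed by $(n_0,\ldots,n_{d-1})$ is generated by $h_{n_0}\,\varphi(h_{n_1})\cdots\varphi^{d-1}(h_{n_{d-1}})$.
\end{thm}

\begin{proof}
Starting from $C^{(0)}=\Zp$, Lemma \ref{lem:step} and induction on $e$ give
\[
C^{(e)}\cong\bigoplus_{m_0,\ldots,m_{e-1}\geq0}\Zp/(p^em_0,\,p^{e-1}m_1,\ldots,\,p\,m_{e-1}),
\]
with generators $h_{m_0}\varphi(h_{m_1})\cdots\varphi^{e-1}(h_{m_{e-1}})$. Take $e=d-1$ and substitute in (\ref{eq:EC}). Since $\varphi$ multiplies degrees by $p$, the part of degree $n$ of $E^{(d)}$ is the sum in the statement. We conclude by (\ref{eq:local}).
\end{proof}

The only infinite summand is the one indexed by $(n,0,\ldots,0)$, and it is generated by the structure sheaf. The other summands therefore make up the $p$-primary part of the finite group $\Gred(\Sym^n\C^d)$.

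\begin{cor}[Steele's conjecture]\label{cor:Steele}
Let $\hh$ be the reflection representation of $S_n$. Then
\[
\Gred\big((\hh\oplus\hh^*)/S_n\big)\cong\Gred(\Sym^n\C^2)\cong\Z/2\oplus\Z/3\oplus\cdots\oplus\Z/n .
\]
In particular, the reduced Grothendieck group of $\C[\hh\oplus\hh^*]^{S_n}$ has order $n!$.
\end{cor}

\begin{proof}
We have $\Sym^n\C^2\cong\C^2\times(\hh\oplus\hh^*)/S_n$, so the first isomorphism is homotopy invariance. By Theorem \ref{thm:affine} the $p$-primary part of $\Gred(\Sym^n\C^2)$ is $\bigoplus_{1\leq j\leq n/p}\Zp/(pj)$. This is also the $p$-primary part of $\bigoplus_{k=2}^n\Z/k$.
\end{proof}

\begin{cor}
For $d\geq2$ and $n\geq1$ the exponent of $\Gred(\Sym^n\C^d)$ is $\lcm(1,\ldots,n)\cdot\prod_{p\leq n}p^{d-2}$.
\end{cor}

\begin{proof}
There is no $p$-torsion for $p>n$. For $p\leq n$ let $p^b$ be the largest power of $p$ not exceeding $n$, and let $v_p$ be the $p$-adic valuation. If $n_i\neq0$ for some $i\geq1$ then $v_p(n_i)\leq b-i$, so the corresponding summand has order at most $p^{d+b-2i}\leq p^{d+b-2}$. Equality holds for the index $(n-p^b,p^{b-1},0,\ldots,0)$.
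\end{proof}

\begin{exa}
Table \ref{table} lists the first values for $d=2$ and $d=3$.
\end{exa}

\begin{table}[ht]
\begin{center}
\begin{tabular}{|c|l|l|}
\hline
$n$ & $d=2$ & $d=3$\\
\hline
2 & $2$ & $4$\\
3 & $2,\ 3$ & $4,\ 9$\\
4 & $2,\ 4,\ 3$ & $2,\ 4,\ 8,\ 9$\\
5 & $2,\ 4,\ 3,\ 5$ & $2,\ 4,\ 8,\ 9,\ 25$\\
6 & $2,\ 2,\ 4,\ 3,\ 3,\ 5$ & $2,\ 2,\ 4,\ 4,\ 8,\ 9,\ 9,\ 25$\\
\hline
\end{tabular}
\end{center}
\caption{Orders of the primary cyclic summands of $\Gred(\Sym^n\C^d)$.}
\label{table}
\end{table}

\section{Symmetric powers of quotient surface singularities}\label{sec:surface}

Let $X=\C^2/\Gamma$ with $\Gamma\subset\GL(2,\C)$ finite. By the Chevalley--Shephard--Todd theorem we may assume that $\Gamma$ contains no quasireflections. Then it acts freely outside the origin, so Section \ref{sec:wreath} applies, and the class group of $X$ is $T:=\Cl(X)\cong\Hom(\Gamma,\C^*)$.

For a normal affine variety, the rank and the divisor class identify $\Gr$, modulo the sheaves supported in codimension at least two, with $\Z\oplus\Cl$ (see \cite[Chapter VII, \S4]{Bou}). As the points of $X$ have class zero, we have
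\[
M=\Z x\oplus T,\qquad x:=[\OO_X],\qquad\Lambda(M)=\Lambda\otimes\Lambda(T).
\]
The class group of a graded normal domain is generated by homogeneous primes. Here these define the images of lines through the origin, whose normalisations are affine lines. So $T\subset M$ is generated by classes $f_*[\OO_\C]$ for finite maps $f\colon\C\to X$.

\subsection{The relations coming from curves}

Let $D=\bigoplus_{j\geq0}D_j(T)$ be the divided power algebra of the abelian group $T$ (see \cite{Rob}). It is generated by symbols $\gamma_m(t)$ of degree $m$, for $t\in T$, with the relations
\[
\gamma_0(t)=1,\qquad\gamma_m(t+t')=\sum_{i+j=m}\gamma_i(t)\gamma_j(t'),\qquad\gamma_i(t)\gamma_j(t)=\binom{i+j}{i}\gamma_{i+j}(t).
\]
(The remaining axiom $\gamma_m(ct)=c^m\gamma_m(t)$ for $c\in\Z$ is a consequence of these.) The map $h_m(t)\mapsto\gamma_m(t)$ makes $D$ a quotient Hopf algebra of $\Lambda(T)$.

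\begin{lem}\label{lem:curves}
For all $t\in T$ we have $r_k(t)=\psi^kt$. Moreover $\Lambda(T)/(\psi^\ell t:\ell\text{ prime},\ t\in T)_\lambda=D$.
\end{lem}

\begin{proof}
For a finite map $f\colon\C\to X$, the direct images under the maps $f^n$ define a homomorphism of $\lambda$-rings $A(\C)\to A(X)$ which commutes with $r_k$. In $A(\C)=\Lambda$ we have $r_k([\OO_\C])=\psi^k[\OO_\C]$ by Lemma \ref{lem:diag} (iv). So the first formula holds for $t=f_*[\OO_\C]$, and by additivity for all $t\in T$.

By Example \ref{exa:line}, the $\lambda$-ideal in the statement is generated as an ideal by the relations (\ref{eq:pd}) with $x$ replaced by the elements of $T$. Together with (\ref{eq:add}), these are the defining relations of $D$.
\end{proof}

Thus $D$ is a $\lambda$-ring, in which every $\psi^\ell$ kills the elements of positive degree.

\begin{lem}\label{lem:prim}
Let $\ell$ be a prime and let $\varepsilon\in D_\ell(T)$ be primitive. Then $\ell\varepsilon=0$ and $\varepsilon\in\ell D_\ell(T)$.
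\end{lem}

\begin{proof}
The component $D\to D\otimes D_1(T)$ of the coproduct, followed by multiplication, is a derivation which sends $\gamma_m(t)$ to $\gamma_{m-1}(t)\gamma_1(t)=m\gamma_m(t)$. It is therefore multiplication by $\ell$ on $D_\ell(T)$. It kills $\varepsilon$, so $\ell\varepsilon=0$.

Divided powers commute with base change \cite{Rob}, so $D_\ell(T)/\ell D_\ell(T)$ is the $\ell$-th divided power of the $\mathbb F_\ell$-vector space $T/\ell T$. The iterated coproduct identifies it with the space of symmetric tensors in $(T/\ell T)^{\otimes\ell}$. Since $\varepsilon$ is primitive of degree at least $2$, its image in this tensor power is zero.
\end{proof}

\subsection{The remaining relations}

\begin{thm}\label{thm:surface}
Let $X=\C^2/\Gamma$ for a finite subgroup $\Gamma\subset\GL(2,\C)$. Then for every $n\geq0$
\[
\Gr(\Sym^nX)\ \cong\ \bigoplus_{j=0}^n\Big(\Z\oplus\bigoplus_{k=2}^{n-j}\Z/k\Big)\otimes D_j(\Cl X).
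\]
\end{thm}

\begin{proof}
By Corollary \ref{cor:Steele} the right hand side is the part of degree $n$ of $B(\C^2)\otimes D$. Both sides are finitely generated. So by (\ref{eq:local}) it is enough to show, for every prime $p$, that $B(X)_{(p)}\cong E^{(2)}\otimes D$ as graded groups.

By Theorem \ref{thm:pres} and Lemma \ref{lem:curves},
\[
B(X)=(\Lambda\otimes D)/(r_\ell(x):\ell\text{ prime})_\lambda .
\]
Let $\pi_1$ and $\pi_2$ be the projections of the Hopf algebra $\Lambda\otimes D$ onto its two factors. The coproduct followed by $\pi_1\otimes\pi_2$ is the identity, so a primitive element $b$ equals $\pi_1(b)\otimes1+1\otimes\pi_2(b)$, and $\pi_2(b)$ is primitive. By Lemma \ref{lem:diag} (i) and (iv) we obtain
\[
r_\ell(x)=\ell\,\psi^\ell x+\varepsilon_\ell\quad\text{in }\Lambda\otimes D,
\]
with $\varepsilon_\ell\in D_\ell(T)$ primitive. By Lemma \ref{lem:prim}, $\varepsilon_\ell$ vanishes after localising at $p$ when $\ell\neq p$, while $\varepsilon_p=p\eta$ for some $\eta\in D_p(T)$. Lemma \ref{lem:typical} now gives
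\[
B(X)_{(p)}=(P\otimes D)/\big(p(y+\eta)\big)_\delta,\qquad y:=\varphi x .
\]

It remains to remove $\eta$. By Lemma \ref{lem:basis}, $\varphi(P)$ is the free $\delta$-ring over $\Zp$ on $y$, and $P\otimes D$ is a free module with basis $\{h_m\}$ over the $\delta$-subring $Q:=\varphi(P)\otimes D$. Hence for any $q\in Q$ we have
\begin{equation}\label{eq:Q}
(P\otimes D)/(q)_\delta=\bigoplus_{m\geq0}h_m\cdot Q/(q)_\delta,
\end{equation}
where the $\delta$-ideal on the right is formed in $Q$. The ring $Q$ is the free $\delta$-algebra on $y$ over $D_{(p)}$. So $y\mapsto y+\eta$ defines an automorphism of $Q$ as a $\delta$-algebra, with inverse $y\mapsto y-\eta$. It preserves the grading, since $y$ and $\eta$ both have degree $p$. Therefore $Q/(p(y+\eta))_\delta\cong Q/(py)_\delta$ as graded groups. Applying (\ref{eq:Q}) to both sides, we get
\[
B(X)_{(p)}\cong(P\otimes D)/(py)_\delta=E^{(2)}\otimes D.\qedhere
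\]
\end{proof}

\begin{cor}
Let $\Gamma\subset\SL(2,\C)$ be finite. The Grothendieck group of the symplectic quotient $\C^{2n}/(\Gamma\wr S_n)$ depends only on $n$ and on the abelianisation of $\Gamma$. If $\Gamma$ is the binary icosahedral group, then the reduced Grothendieck group is $\Z/2\oplus\cdots\oplus\Z/n$.
\end{cor}

\begin{proof}
The quotient is $\Sym^n(\C^2/\Gamma)$ and $\Cl(\C^2/\Gamma)\cong\Hom(\Gamma,\C^*)$. The binary icosahedral group is perfect.
\end{proof}

\begin{exa}
Let $\Gamma\subset\SL(2,\C)$ be cyclic of order $m$. Then $\Gamma\wr S_n$ is the complex reflection group $G(m,1,n)$, acting on the sum of its reflection representation and the dual. For $j\geq1$ the group $D_j(\Z/m)$ is cyclic of order
\[
c_j=\gcd\Big\{m^i\binom ji:1\leq i\leq j\Big\}=m\prod_{p\mid m}p^{v_p(j)},
\]
where the second equality follows from $v_p\binom ji\geq v_p(j)-v_p(i)$ and $v_p(i)\leq i-1$. By Theorem \ref{thm:surface},
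\[
\Gred\big(\C^{2n}/G(m,1,n)\big)\ \cong\ \bigoplus_{k=2}^n\Z/k\ \oplus\ \bigoplus_{j=1}^n\Z/c_j\ \oplus\bigoplus_{\substack{j\geq1,\ k\geq2\\ j+k\leq n}}\Z/\gcd(k,c_j).
\]
For instance, the Weyl group of type $B_2$ gives $\Z/2\oplus\Z/2\oplus\Z/4$.
\end{exa}

\begin{thebibliography}{99}

\bibitem{AR}
Maurice Auslander and Idun Reiten.
\newblock Grothendieck groups of algebras and orders.
\newblock {\em J. Pure Appl. Algebra}, 39:1--51, 1986.

\bibitem{BS}
Bhargav Bhatt and Peter Scholze.
\newblock Prisms and prismatic cohomology.
\newblock {\em Ann. of Math. (2)}, 196(3):1135--1275, 2022.

\bibitem{Bou}
Nicolas Bourbaki.
\newblock {\em Commutative algebra. Chapters 1--7}.
\newblock Springer, Berlin, 1989.

\bibitem{BL}
Kenneth~A. Brown and Martin Lorenz.
\newblock Grothendieck groups of invariant rings: linear actions of finite groups.
\newblock {\em Math. Z.}, 221:113--137, 1996.

\bibitem{CH}
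Youming Chen and Wenchuan Hu.
\newblock Chow groups of symmetric products of projective spaces.
\newblock Preprint, arXiv:2610.20239, 2026.

\bibitem{Dri}
Vladimir Drinfeld.
\newblock Prismatization.
\newblock {\em Selecta Math. (N.S.)}, 30, 2024.

\bibitem{HMW}
J\"urgen Herzog, Eduardo Marcos, and Rolf Waldi.
\newblock On the Grothendieck group of a quotient singularity defined by a finite abelian group.
\newblock {\em J. Algebra}, 149:122--138, 1992.

\bibitem{SP}
{\em Integral homology and Chow groups for symmetric products of complex projective space}.
\newblock Preprint, arXiv:2612.28100, 2026.

\bibitem{Joy}
Andr\'e Joyal.
\newblock $\delta$-anneaux et vecteurs de Witt.
\newblock {\em C. R. Math. Rep. Acad. Sci. Canada}, 7(3):177--182, 1985.

\bibitem{Mac}
Ian~G. Macdonald.
\newblock {\em Symmetric functions and Hall polynomials}.
\newblock Second edition, Oxford University Press, 1995.

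\bibitem{PS}
Nebojsa Pavic and Evgeny Shinder.
\newblock K-theory and the singularity category of quotient singularities.
\newblock {\em Ann. K-Theory}, 6(3):381--424, 2021.

\bibitem{Rob}
Norbert Roby.
\newblock Lois polynomes et lois formelles en th\'eorie des modules.
\newblock {\em Ann. Sci. \'Ecole Norm. Sup. (3)}, 80:213--348, 1963.

\bibitem{Ste}
Kellan Steele.
\newblock The K-theory of (compound) Du Val singularities.
\newblock {\em PhD thesis, University of Glasgow}, 2020. arXiv:2009.05291.

\bibitem{Tho}
Robert~W. Thomason.
\newblock Algebraic K-theory of group scheme actions.
\newblock In {\em Algebraic topology and algebraic K-theory}, volume 113 of {\em Ann. of Math. Stud.}, pages 539--563. Princeton Univ. Press, 1987.

\bibitem{Tot}
Burt Totaro.
\newblock The Chow ring of a classifying space.
\newblock In {\em Algebraic K-theory (Seattle, 1997)}, volume~67 of {\em Proc. Sympos. Pure Math.}, pages 249--281. Amer. Math. Soc., 1999.

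\bibitem{Voe}
Vladimir Voevodsky.
\newblock Motivic Eilenberg--MacLane spaces.
\newblock {\em Publ. Math. Inst. Hautes \'Etudes Sci.}, 112:1--99, 2010.

\bibitem{Wang}
Weiqiang Wang.
\newblock Equivariant K-theory, wreath products, and Heisenberg algebra.
\newblock {\em Duke Math. J.}, 103(1):1--23, 2000.

\end{thebibliography}

\end{document}
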